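\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\Qr}{\mathsf{q}}
\newcommand{\Wr}{\mathsf{w}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{{\mathrm{loc}}}
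\newcommand{\cc}{{\mathrm{c}}}
\newcommand{\HL}{\dot{H}^1_0[0,L)}
\newcommand{\Hinf}{\dot{H}^1_0[0,\infty)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dip}{\upsilon}

\setlist[enumerate]{label=(\roman*), ref=(\roman*), leftmargin=*, widest=iii}
\numberwithin{equation}{section}

\begin{document}

\title[Discreteness criteria for generalized indefinite strings]{A short proof of the discreteness criteria for generalized indefinite strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the criteria of Eckhardt and Kostenko for a generalized indefinite string to have purely discrete spectrum or a resolvent in a Schatten--von Neumann class, together with the accompanying trace formulas.
The resolvent at zero is tested directly on piecewise linear functions and on sine functions, so that no unbounded integral operators, operator pencils or triangular truncations are needed.
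\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the differential equation
\begin{align}\label{eqnDE}
  -f'' = z\,\omega f + z^2 \dip f
\end{align}
on an interval $[0,L)$ of finite or infinite length.
Its coefficients are a real distribution $\omega$ in $H^{-1}_{\loc}[0,L)$ and a non-negative Borel measure $\dip$, and the triple $(L,\omega,\dip)$ is called a {\em generalized indefinite string}~\cite{EK16}.
One would like to tell from the coefficients whether the spectrum $\sigma$ of~\eqref{eqnDE} is discrete, and whether
\begin{align}\label{eqnSp}
  \sum_{\lambda\in\sigma} \frac{1}{|\lambda|^p} < \infty.
\end{align}
J.~Eckhardt and A.~Kostenko~\cite[Theorems~5.2 and~5.3]{EK21} settled the first question, and the second one for all $p>1$.
They also obtained trace formulas for $p=1$ and $p=2$ and showed that~\eqref{eqnSp} with $p=1$ forces $\dip$ to be singular.
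Our aim is a short proof of all these statements.
The theorems are theirs, and our contribution lies in the argument.

For {\em Krein strings}, where $\dip=0$ and $\omega$ is a non-negative measure, the criteria go back to I.~S.~Kac and M.~G.~Krein~\cite{KK58}, \cite{Kac}.
If $\dip=0$ but $\omega$ has no sign, the problem amounts to studying an integral operator with kernel $\Qr(\max(x,t))$.
Boundedness and compactness of such operators were characterized in~\cite{CE}, \cite{St}, \cite{MV}, and their Schatten--von Neumann properties by A.~B.~Aleksandrov, S.~Janson, V.~V.~Peller and R.~Rochberg~\cite{AJPR}.
The corresponding criteria for canonical systems are due to R.~Romanov and H.~Woracek~\cite{RW}; see also~\cite{RS} and the survey~\cite{ReW}.

The proof in~\cite{EK21} first determines cores and adjoints for a family of possibly unbounded operators, links them to the string through a quadratic pencil, and identifies them with integral operators of the above kind.
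It then draws on four sections of~\cite{AJPR}: Section~3 for the criteria, which uses the Krein--Matsaev theorem on triangular truncation, Section~4 for measures, Section~6 for the trace and Section~8 for the singularity of $\dip$.
The alternative route through~\cite{RW} requires a transformation to a canonical system and again rests on Matsaev's theorem and the method of~\cite{AJPR}.

We work instead with the self-adjoint relation $\T$ of the string itself.
Let $\Wr$ be the anti-derivative of $\omega$.
Sufficiency of the criteria comes from the product rule, which gives $\T^{-1}=\rD^\ast\rB+\rB^\ast\rD$.
Here $\rD$ is an isometry, and $\rB$ is essentially the embedding of a Sobolev space into the $L^2$ space of the single non-negative measure $(\Wr-c)^2dx+\dip$ for a constant $c$.
Necessity comes from the observation that $\T^{-1}$, applied to a function that is constant on an interval, returns the coefficients on that interval.
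This produces the constant $c$ and treats $\omega$ and $\dip$ together.
The sine basis of an interval then does the remaining work: it bounds the embedding, evaluates the trace and shows that $\dip$ is singular.
We quote only that $\T$ is self-adjoint with simple non-zero eigenvalues, along with textbook facts from analysis.

Several of our devices have precedents.
The dyadic sequences below, and the idea of bounding an operator from below by its pieces next to the diagonal, are taken from~\cite[Section~3]{AJPR}.
A computation similar to Lemma~\ref{lemRead} appears for integral operators in~\cite[Section~2]{AJPR}.
Moving the derivative from $\omega$ onto the test functions is the starting point of~\cite{MV}, and the block form~\eqref{eqnBlock} is from~\cite{EK21}.
The embedding result in Proposition~\ref{propEmb} is known (see~\cite{Kac}, \cite{No}, \cite[Section~4]{AJPR}), and our proof of it follows the localization method of M.~Sh.~Birman and M.~Z.~Solomyak~\cite{BS}, \cite{So}.
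Testing with trigonometric functions is a classical way to rule out membership in the trace class.

The article is arranged as follows.
Section~\ref{secStrings} recalls the definition of $\T$ and puts it in weak form.
Section~\ref{secEmb} deals with the embedding, and Section~\ref{secRes} with the operator $\T^{-1}$.
The main theorems are stated and deduced in Section~\ref{secDis}, where we also recover the results for Krein strings.
Appendix~\ref{appSvN} contains the standard facts on singular values that we use.

\subsection*{Notation}

For $0<L\leq\infty$, let $\HL$ be the Hilbert space of locally absolutely continuous functions $f$ on $[0,L)$ with $f'\in L^2[0,L)$ and $f(0)=0$ which, if $L$ is finite, also tend to zero at $L$.
Its scalar product is $\spr{f}{g}=\int_0^L f'\ol{g'}\,dx$.
The functions that vanish near $L$ are dense in this space, and
\begin{align}\label{eqnKernel}
  f(x)=\spr{f}{\delta_x}, \qquad \delta_x(t)=\min(x,t)\biggl(1-\frac{\max(x,t)}{L}\biggr),
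\end{align}
where a fraction with denominator $L=\infty$ is read as zero.

By $H^1_{\cc}[0,L)$ we mean the functions in $H^1[0,L)$ that vanish near $L$.
A real distribution $\omega$ in $H^{-1}_{\loc}[0,L)$ is a functional of the form
\begin{align}
  \omega(h)=-\int_0^L \Wr(x)h'(x)dx, \quad h\in H^1_{\cc}[0,L),
\end{align}
with a unique real-valued $\Wr\in L^2_{\loc}[0,L)$, its {\em normalized anti-derivative}.
All measures are non-negative Borel measures that are finite on compact sets.
A measure on $[0,L)$ acts as a distribution by integration.

We write $\gS_p$ for the Schatten--von Neumann classes and $\|\cdot\|_p$ for their norms.
In order to treat all criteria at once, we let $(\gS,\gs)$ stand for any of the pairs
\begin{align*}
  (\text{bounded operators},\,\ell^\infty(\Z)), \quad (\text{compact operators},\,c_0(\Z)), \quad (\gS_p,\,\ell^p(\Z)),
\end{align*}
where $1\leq p<\infty$.
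Each space $\gs$ is invariant under convolution with a summable sequence, and it contains every sequence dominated in modulus by one of its elements.

\section{Generalized indefinite strings}\label{secStrings}

Fix a generalized indefinite string $(L,\omega,\dip)$ and let $\Wr$ be the normalized anti-derivative of $\omega$.
The linear relation $\T$ in the Hilbert space
\begin{align}
  \cH=\HL\times L^2([0,L);\dip)
\end{align}
consists of all pairs $(f,g)\in\cH\times\cH$ whose components satisfy
\begin{align}\label{eqnDefT}
  -f_1''=\omega g_1+\dip g_2, \qquad f_2=g_1 \quad \dip\text{-almost everywhere}.
\end{align}
The first equation means that there is a constant $a\in\C$ with
\begin{align}\label{eqnWeak}
  a\,h(0)+\int_0^L f_1'h'\,dx=\omega(g_1h)+\int_{[0,L)}g_2h\,d\dip, \quad h\in H^1_{\cc}[0,L).
\end{align}
By~\cite[Theorem~4.1 and the paragraph after its proof]{EK16}, the relation $\T$ is self-adjoint and all its eigenvalues are non-zero and simple.
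The spectrum $\sigma$ of the string is defined as that of $\T$.

We write $\T^{-1}\in\gS$ if $\T^{-1}$ is an everywhere defined operator of class $\gS$.
The spectral theorem and the facts just quoted give, for every $p>0$,
\begin{align}\label{eqnDict}
\begin{split}
  0\notin\sigma \quad &\Longleftrightarrow\quad \T^{-1}\text{ is bounded},\\
  \sigma\text{ is discrete} \quad &\Longleftrightarrow\quad \T^{-1}\text{ is compact},\\
  \sigma\text{ satisfies~\eqref{eqnSp}} \quad &\Longleftrightarrow\quad \T^{-1}\in\gS_p.
\end{split}
\end{align}
In the last two cases, the non-zero eigenvalues of $\T^{-1}$ are the numbers $1/\lambda$ with $\lambda\in\sigma$, and they are simple.

Let $\cH_{\cc}$ be the dense subspace of those $h\in\cH$ for which both components vanish near $L$.

\begin{lemma}\label{lemWeak}
A pair $(f,g)\in\cH\times\cH$ lies in $\T$ if and only if
\begin{align}\label{eqnForm}
  \spr{f}{h}_{\cH}=\omega(g_1\ol{h_1})+\int_{[0,L)}\bigl(g_2\ol{h_1}+g_1\ol{h_2}\bigr)d\dip, \quad h\in\cH_{\cc}.
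\end{align}
\end{lemma}

\begin{proof}
Since the constant $a$ is free, it is enough to require~\eqref{eqnWeak} for test functions that vanish at zero.
This is~\eqref{eqnForm} for $h_2=0$.
For $h_1=0$, condition~\eqref{eqnForm} is the second equation in~\eqref{eqnDefT}.
\end{proof}

In particular, if $\T^{-1}$ is bounded, then so is the inclusion $\rI_\dip$ of $\HL$ into $L^2([0,L);\dip)$, and
\begin{align}\label{eqnBlock}
  \T^{-1}=\begin{pmatrix}\rK & \rI_\dip^\ast\\ \rI_\dip & 0\end{pmatrix},
\end{align}
where $\spr{\rK g}{h}=\omega(g\ol{h})$ whenever $h$ vanishes near $L$.

\section{An embedding operator on the half-line}\label{secEmb}

In this section, $\mu$ is a measure on the open half-line $(0,\infty)$.
We set
\begin{align}
  I_n=[2^n,2^{n+1}), \qquad \beta_n=\bigl(2^n\mu(I_n)\bigr)^{1/2}, \qquad n\in\Z.
\end{align}
The first lemma translates conditions on the sequence $\beta$ into the form in which they appear in the main theorems.

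\begin{lemma}\label{lemDyadic}
Let $\Phi$ be either of the functions $y\,\mu([y,\infty))$ and $y\,\mu((y,\infty))$ on $(0,\infty)$.
Then $\beta\in\ell^\infty$ exactly when $\Phi$ is bounded, and $\beta\in c_0$ exactly when $\Phi$ is bounded and tends to zero at $0$ and at $\infty$.
For $p\geq1$, one has $\beta\in\ell^p$ exactly when $\int_0^\infty\Phi(y)^{p/2}\,dy/y$ is finite.
\end{lemma}

\begin{proof}
For $y\in I_n$, the half-line in question contains $I_{n+1}$ and is covered by the intervals $I_{n+j}$ with $j\geq0$.
Hence
\begin{align*}
  \frac{\beta_{n+1}}{\sqrt2}\leq\Phi(y)^{1/2}\leq\sqrt2\,\sum_{j\geq0}2^{-j/2}\beta_{n+j}, \quad y\in I_n.
\end{align*}
The right-hand side is a convolution of $\beta$ with a summable sequence, and every $I_n$ has measure $\log2$ with respect to $dy/y$.
\end{proof}

We also need a discrete form of Hardy's inequality.

\begin{lemma}\label{lemHardy}
Every $f\in\Hinf$ satisfies $\sum_{n\in\Z}2^{-n}|f(2^n)|^2\leq6\|f\|^2$.
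\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality on each interval $I_{n-j}$ gives
\begin{align*}
  2^{-n/2}|f(2^n)|\leq\sum_{j\geq1}2^{-j/2}\|f'\|_{L^2(I_{n-j})}.
\end{align*}
Now apply Young's inequality and note that $\sum_{j\geq1}2^{-j/2}=1+\sqrt2<\sqrt6$.
\end{proof}

For an interval $[0,b]$, consider the sine functions
\begin{align}\label{eqnSine}
  s_k(x)=\frac{\sqrt{2b}}{k\pi}\sin\frac{k\pi x}{b}, \quad k\in\N.
\end{align}
Their derivatives, together with the constant $b^{-1/2}$, form the orthonormal cosine basis of $L^2[0,b]$.

\begin{proposition}\label{propEmb}
If $\beta\in\gs$ and $\gS\neq\gS_1$, then the inclusion $\rE$ of $\Hinf$ into $L^2((0,\infty);\mu)$ is well defined and belongs to $\gS$.
\end{proposition}

\begin{proof}
Let $H_n$ be the space $H^1(I_n)$ with the norm given by
\begin{align*}
  \|f\|_{H_n}^2=2^{-n}|f(2^n)|^2+\int_{I_n}|f'|^2dx,
\end{align*}
and let $\rE_n$ be its inclusion into $L^2(I_n;\mu)$.
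By Lemma~\ref{lemHardy}, restriction to the intervals $I_n$ is a bounded map $\rR$ from $\Hinf$ to $\bigoplus_n H_n$.
Since $\rE=(\bigoplus_n\rE_n)\rR$, it suffices to show that $\bigoplus_n\rE_n\in\gS$.

With $b=2^n$, an orthonormal basis of $H_n$ is formed by the functions
\begin{align*}
  \sqrt{b}, \qquad \frac{x-b}{\sqrt b}, \qquad s_k(x-b), \quad k\in\N.
\end{align*}
They are bounded on $I_n$ by $\sqrt b$, $\sqrt b$ and $\sqrt b/k$, so their norms in $L^2(I_n;\mu)$ are at most $\beta_n$, $\beta_n$ and $\beta_n/k$.
Put $r=\min(p,2)$ if $\gS=\gS_p$ and $r=2$ otherwise.
As $r>1$, Lemma~\ref{lemSvN}~\ref{itmUpper} yields
\begin{align*}
  \|\rE_n\|_r\leq C_r\beta_n, \qquad C_r=\Bigl(2+\sum_{k\in\N}k^{-r}\Bigr)^{1/r}<\infty.
\end{align*}
Thus $\rE_n$ is compact, and $C_r\beta_n$ bounds its operator norm and, if $\gS=\gS_p$, also $\|\rE_n\|_p$.
Because $\beta\in\gs$, the orthogonal sum belongs to $\gS$.
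\end{proof}

\section{The resolvent at zero}\label{secRes}

We return to the string $(L,\omega,\dip)$.
To handle both types of intervals together, let
\begin{align}
  \tau(x)=\begin{cases} x, & L=\infty,\\ L-x, & L<\infty,\end{cases} \qquad J_n=\{x\in[0,L)\,|\,\tau(x)\in I_n\}.
\end{align}
Every $f\in\HL$ can be written as $f=\tilde f\circ\tau$ with a function $\tilde f\in\Hinf$ of the same norm: for finite $L$, reflect $f$ and extend it by zero.

The letter $c$ will denote a real constant, {\em which is always zero when $L$ is finite}.
Given $c$, we put $\Qr=\Wr-c$ and let $\mu_c$ be the image of the measure $\Qr^2dx+\dip$ under $\tau$, restricted to $(0,\infty)$.
Its dyadic sequence is
\begin{align}
  \beta_n(c)=2^{n/2}\biggl(\int_{J_n}\Qr(x)^2dx+\dip(J_n)\biggr)^{1/2}, \quad n\in\Z.
\end{align}
Finally, we introduce the isometry
\begin{align}
  \rD\colon\cH\to\cK=L^2[0,L)\times L^2([0,L);\dip), \qquad \rD f=(f_1',f_2).
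\end{align}

\begin{proposition}\label{propSuff}
If $\beta(c)\in\gs$ for some $c$ and $\gS\neq\gS_1$, then $\T^{-1}\in\gS$.
\end{proposition}

\begin{proof}
For $g\in\cH$, set $\rB g=(-\Qr g_1,g_1)$.
Then $\|\rB g\|_{\cK}^2=\int|\tilde g_1|^2d\mu_c$, so the operator $\rB\colon\cH\to\cK$ belongs to $\gS$ by Proposition~\ref{propEmb} and Lemma~\ref{lemSvN}~\ref{itmDom}.
If $h\in\cH_{\cc}$, then $g_1\ol{h_1}$ vanishes at zero and near $L$, and therefore
\begin{align*}
  \omega(g_1\ol{h_1})=-\int_0^L\Qr\,(g_1\ol{h_1})'dx=-\int_0^L\Qr g_1\ol{h_1'}\,dx-\int_0^L g_1'\,\ol{\Qr h_1}\,dx.
\end{align*}
The right-hand side of~\eqref{eqnForm} thus equals $\spr{\rB g}{\rD h}_{\cK}+\spr{\rD g}{\rB h}_{\cK}$.
Since $\cH_{\cc}$ is dense, Lemma~\ref{lemWeak} shows that $\T^{-1}=\rD^\ast\rB+\rB^\ast\rD$, which belongs to $\gS$.
\end{proof}

For the converse, we read off the coefficients from $\T^{-1}$.

\begin{lemma}\label{lemRead}
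Let $\T^{-1}$ be bounded and let $g\in\HL$ be equal to a constant $\gamma>0$ on an interval $J$.
Then there is an $a\in\C$ such that
\begin{align}
  \rD\T^{-1}(g,0)=\gamma\,(a-\Wr,1)\quad\text{on }J.
\end{align}
\end{lemma}

\begin{proof}
Put $f=\T^{-1}(g,0)$.
For smooth $h$ with compact support in the interior of $J$, equation~\eqref{eqnWeak} reads $\int(f_1'+\gamma\Wr)h'dx=0$.
Hence $f_1'+\gamma\Wr$ is constant almost everywhere on $J$.
Moreover, $f_2=g=\gamma$ holds $\dip$-almost everywhere on $J$.
\end{proof}

\begin{proposition}\label{propNec}
If $\T^{-1}\in\gS$, then $\beta(c)\in\gs$ for some $c$.
\end{proposition}

\begin{proof}
We choose an index set $N$ and piecewise linear functions $g_n\in\HL$ by
\begin{align*}
  N&=\Z, & g_n(x)&=2^{n/2}\min\bigl(2^{-n}x,\,1\bigr), && L=\infty,\\
  N&=\{n\in\Z\,|\,2^n\leq L/4\}, & g_n(x)&=2^{n/2}\min\bigl(2x/L,\,1,\,2^{-n}(L-x)\bigr), && L<\infty.
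\end{align*}
For $f\in\HL$, one has $\spr{f}{g_n}=2^{-n/2}\tilde f(2^n)$, with the additional summand $2^{n/2}(2/L)f(L/2)$ when $L$ is finite.
By Lemma~\ref{lemHardy}, the map $f\mapsto(\spr{f}{g_n})_{n\in N}$ is bounded into $\ell^2(N)$.
Passing to the adjoint, we get a bounded operator $\rG\colon\ell^2(N)\to\cH$ that sends the standard basis vector $e_n$ to $(g_n,0)$.
The operator $\rA=\rD\T^{-1}\rG$ belongs to $\gS$.

The function $g_n$ equals $2^{n/2}$ on $[2^n,\infty)$ if $L=\infty$, and on $[L/2,L-2^n]$ otherwise.
This interval contains $J_n$, and on it Lemma~\ref{lemRead} gives
\begin{align}\label{eqnAen}
  \rA e_n=2^{n/2}(a_n-\Wr,1)
\end{align}
with some $a_n\in\C$.
Let $v_n\in\cK$ agree with $\rA e_n$ on $J_n$ and vanish elsewhere.
The $v_n$ are pairwise orthogonal and $\spr{\rA e_n}{v_n}=\|v_n\|^2$.
Applying Lemma~\ref{lemSvN}~\ref{itmLower} to the non-zero $v_n$ after normalizing them, we find that the numbers
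\begin{align*}
  \alpha_n=\|v_n\|=2^{n/2}\biggl(\int_{J_n}|\Wr(x)-a_n|^2dx+\dip(J_n)\biggr)^{1/2}, \quad n\in N,
\end{align*}
extended by zero to $\Z$, form a sequence in $\gs$.

If $L=\infty$, then~\eqref{eqnAen} shows that $\Wr-a_n$ is square integrable near infinity.
All $a_n$ are therefore equal to one real number $c$, and $\beta(c)=\alpha$.

If $L$ is finite, then~\eqref{eqnAen} gives $2^{n/2}\|\Wr-a_n\|_{L^2[L/2,3L/4]}\leq\|\rA\|$, so that $2^{n/2}a_n$ is bounded on $N$.
Consequently,
\begin{align*}
  \beta_n(0)\leq\alpha_n+2^n|a_n|\leq\alpha_n+C\,2^{n/2}, \quad n\in N,
\end{align*}
with a constant $C$.
The last term is summable over $N$, and only finitely many $J_n$ with $n\notin N$ are non-empty.
Hence $\beta(0)\in\gs$.
\end{proof}

It remains to look more closely at $p=2$ and $p=1$.
In the next two results, $c$ is the constant from Proposition~\ref{propNec}.

\begin{proposition}\label{propHS}
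If $\T^{-1}\in\gS_2$, then
\begin{align}
  \|\T^{-1}\|_2^2\leq2\int_0^L\tau(x)\Qr(x)^2dx+2\int_{[0,L)}x\biggl(1-\frac{x}{L}\biggr)d\dip(x),
\end{align}
with equality when $L=\infty$.
\end{proposition}

\begin{proof}
By~\eqref{eqnBlock}, we have $\|\T^{-1}\|_2^2=\|\rK\|_2^2+2\|\rI_\dip\|_2^2$.
Any orthonormal basis $(e_k)$ of $\HL$ satisfies $\sum_k|e_k(x)|^2=\|\delta_x\|^2=\delta_x(x)$ by~\eqref{eqnKernel}, whence
\begin{align}\label{eqnHSI}
  \|\rI_\dip\|_2^2=\int_{[0,L)}x\biggl(1-\frac{x}{L}\biggr)d\dip(x).
\end{align}
Now let $g$, $h\in\HL$ vanish near $L$.
Write $g(x)=\int_0^xg'dt$ if $L=\infty$ and $g(x)=-\int_x^Lg'dt$ otherwise, and do the same for $h$.
This gives
\begin{align*}
  \spr{\rK g}{h}=-\int_0^L\Qr\,(g\ol{h})'dx=\int_0^L\int_0^L\kappa(x,t)g'(t)\ol{h'(x)}\,dt\,dx,
\end{align*}
where $\kappa(x,t)$ is $-\Qr(\max(x,t))$ in the first case and $\Qr(\min(x,t))$ in the second.
In both cases $\iint\kappa^2=2\int\tau\Qr^2$, which is finite because $\beta(c)\in\ell^2$.
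As $g\mapsto g'$ is an isometry into $L^2[0,L)$, and is onto when $L=\infty$, we obtain $\|\rK\|_2^2\leq\iint\kappa^2$ with equality for $L=\infty$.
\end{proof}

\begin{proposition}\label{propTrace}
If $\T^{-1}\in\gS_1$, then $\dip$ is singular with respect to the Lebesgue measure, $\Qr$ is integrable and
\begin{align}
  \tr\T^{-1}=\int_0^L\biggl(\frac{2x}{L}-1\biggr)\Qr(x)dx.
\end{align}
\end{proposition}

\begin{proof}
The function $\Qr$ is integrable because $\int_{J_n}|\Qr|\,dx\leq\beta_n(c)$ and $\beta(c)\in\ell^1$.
Let $0<b<L$ and extend the functions $s_k$ from~\eqref{eqnSine} by zero.
They form an orthonormal basis of the subspace of all functions in $\HL$ that vanish on $[b,L)$.
Denote the orthogonal projection onto this subspace by $\rP_b$.
In $L^2[0,b]$, we have the Fourier expansion
\begin{align*}
  \sum_{k\in\N}(s_k^2)'(x)=\sum_{k\in\N}\frac{2}{k\pi}\sin\frac{2k\pi x}{b}=1-\frac{2x}{b},
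\end{align*}
and therefore
\begin{align*}
  \tr(\rP_b\rK\rP_b)=\sum_{k\in\N}\omega(s_k^2)=-\sum_{k\in\N}\int_0^b\Qr\,(s_k^2)'dx=\int_0^b\biggl(\frac{2x}{b}-1\biggr)\Qr(x)dx.
\end{align*}
As $b\to L$, the projections $\rP_b$ tend strongly to the identity.
By Lemma~\ref{lemSvN}~\ref{itmTrace} and~\eqref{eqnBlock}, the left-hand side tends to $\tr\rK=\tr\T^{-1}$.
Dominated convergence on the right-hand side gives the trace formula.

Let $\rho$ be the density of the absolutely continuous part of $\dip$.
The operator $g\mapsto\sqrt\rho\,g$ from $\HL$ to $L^2[0,b]$ satisfies $\|\sqrt\rho\,g\|\leq\|\rI_\dip g\|$, so it belongs to $\gS_1$ by~\eqref{eqnBlock} and Lemma~\ref{lemSvN}~\ref{itmDom}.
We test it with the $s_k$ and the orthonormal functions $\sqrt{2/b}\,\sin(k\pi x/b)$ in $L^2[0,b]$.
Lemma~\ref{lemSvN}~\ref{itmLower} gives
\begin{align*}
  \sum_{k\in\N}\frac{2}{k\pi}\int_0^b\sqrt{\rho(x)}\,\sin^2\frac{k\pi x}{b}\,dx<\infty.
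\end{align*}
By the Riemann--Lebesgue lemma, the integrals converge to $\frac12\int_0^b\sqrt\rho\,dx$.
This limit must be zero because the harmonic series diverges.
Since $b$ was arbitrary, $\rho$ vanishes almost everywhere.
\end{proof}

\section{Purely discrete spectrum}\label{secDis}

We can now deduce~\cite[Theorems~5.2 and~5.3]{EK21}, beginning with the half-line.

\begin{theorem}\label{thmInf}
Let $L=\infty$ and, for $c\in\R$ and $x>0$, put
\begin{align}
  \Phi_c(x)=x\int_x^\infty(\Wr(t)-c)^2dt+x\int_{[x,\infty)}d\dip.
\end{align}
\begin{enumerate}
\item One has $0\notin\sigma$ if and only if $\limsup_{x\to\infty}\Phi_c(x)<\infty$ for some $c\in\R$.
Such a constant is necessarily
\begin{align}\label{eqnC}
  c=\lim_{x\to\infty}\frac1x\int_0^x\Wr(t)dt.
\end{align}
\item The set $\sigma$ is discrete if and only if $\lim_{x\to\infty}\Phi_c(x)=0$ for some $c\in\R$.
\item For $p>1$, condition~\eqref{eqnSp} holds if and only if, for some $c\in\R$,
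\begin{align}\label{eqnIntInf}
  \int_0^\infty\Phi_c(x)^{p/2}\,\frac{dx}{x}<\infty.
\end{align}
\item If~\eqref{eqnSp} holds for $p=2$, then, with $c$ as in~\eqref{eqnC},
\begin{align}
  \sum_{\lambda\in\sigma}\frac1{\lambda^2}=2\int_0^\infty x(\Wr(x)-c)^2dx+2\int_{[0,\infty)}x\,d\dip(x).
\end{align}
\item If~\eqref{eqnSp} holds for $p=1$, then so does~\eqref{eqnIntInf}, with $c$ as in~\eqref{eqnC}.
Moreover, $\dip$ is singular with respect to the Lebesgue measure, $\Wr-c$ is integrable and
\begin{align}
  \sum_{\lambda\in\sigma}\frac1\lambda=\int_0^\infty(c-\Wr(x))dx.
\end{align}
\end{enumerate}
\end{theorem}

On a bounded interval no constant is needed.

\begin{theorem}\label{thmFin}
Let $L<\infty$ and, for $x\in[0,L)$, put
\begin{align}
  \Psi(x)=(L-x)\int_0^x\Wr(t)^2dt+(L-x)\int_{[0,x)}d\dip.
\end{align}
\begin{enumerate}
\item One has $0\notin\sigma$ if and only if $\limsup_{x\to L}\Psi(x)<\infty$.
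\item The set $\sigma$ is discrete if and only if $\lim_{x\to L}\Psi(x)=0$.
\item For $p>1$, condition~\eqref{eqnSp} holds if and only if
\begin{align}\label{eqnIntFin}
  \int_0^L\Psi(x)^{p/2}\,\frac{dx}{L-x}<\infty.
\end{align}
\item If~\eqref{eqnSp} holds for $p=2$, then
\begin{align}
  \sum_{\lambda\in\sigma}\frac1{\lambda^2}\leq2\int_0^L(L-x)\Wr(x)^2dx+2\int_{[0,L)}x\biggl(1-\frac xL\biggr)d\dip(x).
\end{align}
\item If~\eqref{eqnSp} holds for $p=1$, then so does~\eqref{eqnIntFin}.
Moreover, $\dip$ is singular with respect to the Lebesgue measure, $\Wr$ is integrable and
\begin{align}
  \sum_{\lambda\in\sigma}\frac1\lambda=\int_0^L\biggl(\frac{2x}{L}-1\biggr)\Wr(x)dx.
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thmInf} and~\ref{thmFin}]
If $L=\infty$, then $\Phi_c(y)=y\,\mu_c([y,\infty))$.
As soon as this is finite for one $y$, the measure $\Qr^2dx+\dip$ is finite on $[0,\infty)$.
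Then $\Phi_c(y)\leq Cy$ for all $y$, and~\eqref{eqnC} follows from $|\int_0^x\Qr\,dt|\leq\sqrt{x}\,\|\Qr\|_{L^2}$.
If $L$ is finite, then $y\,\mu_0((y,\infty))$ equals $\Psi(L-y)$ for $y\leq L$ and vanishes for $y>L$, and $\Psi$ is bounded on compact subsets of $[0,L)$.

In either case, Lemma~\ref{lemDyadic} shows that the conditions on the coefficients in (i), (ii) and (iii) mean $\beta(c)\in\ell^\infty$, $\beta(c)\in c_0$ and $\beta(c)\in\ell^p$, respectively.
These three items thus follow from~\eqref{eqnDict} and Propositions~\ref{propSuff} and~\ref{propNec}.
The latter also covers $p=1$, which gives the first claim in~(v).
Item~(iv) is Proposition~\ref{propHS}, and the rest of~(v) is Proposition~\ref{propTrace}.
\end{proof}

The results for Krein strings in~\cite[Theorems~5.4 and~5.5]{EK21} follow by the familiar device of replacing $z$ with $z^2$.

\begin{theorem}\label{thmKrein}
Let $\dip=0$ and let $\omega$ be a non-negative measure.
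Put $\Theta(x)=x\,\omega([x,\infty))$ if $L=\infty$ and $\Theta(x)=(L-x)\,\omega([0,x))$ otherwise.
\begin{enumerate}
\item One has $0\notin\sigma$ if and only if $\limsup_{x\to L}\Theta(x)<\infty$.
\item The set $\sigma$ is discrete if and only if $\lim_{x\to L}\Theta(x)=0$.
\item For $p>1/2$, condition~\eqref{eqnSp} holds if and only if $\int_0^L\Theta(x)^p\,dx/\tau(x)<\infty$.
\item If~\eqref{eqnSp} holds for $p=1$, then $\sum_{\lambda\in\sigma}1/\lambda=\int_{[0,L)}x(1-x/L)\,d\omega(x)$.
\item If~\eqref{eqnSp} holds for $p=1/2$, then $\omega$ is singular with respect to the Lebesgue measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\hat\T$ be the relation of the string $(L,0,\omega)$.
If the inclusion $\rI_\omega$ of $\HL$ into $L^2([0,L);\omega)$ is bounded, then Lemma~\ref{lemWeak} gives
\begin{align*}
  \T^{-1}=\rI_\omega^\ast\rI_\omega, \qquad \hat\T^{-1}=\begin{pmatrix}0&\rI_\omega^\ast\\ \rI_\omega&0\end{pmatrix}.
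\end{align*}
Conversely, $\rI_\omega$ is bounded whenever one of the two inverses is.
For $\hat\T^{-1}$, this is contained in~\eqref{eqnBlock}.
For $\T^{-1}$, we have $\int|h|^2d\omega=\spr{\rK h}{h}\leq\|\rK\|\|h\|^2$ when $h$ vanishes near $L$, and the bound extends to all $h$ by density and Fatou's lemma.

Hence $\T^{-1}$ is bounded, compact or in $\gS_p$ exactly when $\hat\T^{-1}$ is bounded, compact or in $\gS_{2p}$.
Applying Theorems~\ref{thmInf} and~\ref{thmFin} to $(L,0,\omega)$, for which $c=0$, proves everything except~(iv).
That item follows from $\tr\T^{-1}=\|\rI_\omega\|_2^2$ and~\eqref{eqnHSI}.
\end{proof}

\begin{remark}
For $L=\infty$, the proofs come with explicit constants.
Lemma~\ref{lemHardy} gives $\|\rG\|\leq\sqrt6$ and $\|\rR\|\leq\sqrt7$, so that, if $0\notin\sigma$, $p>1$ and $c$ is as in~\eqref{eqnC},
\begin{align}
  \frac{1}{\sqrt6}\,\|\beta(c)\|_{\ell^p}\leq\biggl(\sum_{\lambda\in\sigma}\frac{1}{|\lambda|^p}\biggr)^{1/p}\leq2\sqrt7\,C_{\min(p,2)}\|\beta(c)\|_{\ell^p}.
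\end{align}
The assumption $p>1$ enters only through the convergence of the series that defines $C_r$.
It cannot be dropped, because Proposition~\ref{propTrace} excludes $p=1$ whenever $\dip$ has a non-trivial absolutely continuous part.
\end{remark}

\appendix

\section{Schatten--von Neumann classes}\label{appSvN}

The classes $\gS$ are linear spaces that are stable under adjoints and under multiplication by bounded operators, and $\|\rA\|\leq\|\rA\|_p\leq\|\rA\|_r$ for $r\leq p$.
The following facts are equally standard (see~\cite[Chapters~1--3]{Si}), and we add their short proofs.

\begin{lemma}\label{lemSvN}
Let $\rA$ be a bounded operator between separable Hilbert spaces.
\begin{enumerate}
\item\label{itmDom} If $\rB\in\gS$ and $\|\rA g\|\leq\|\rB g\|$ for all $g$, then $\rA\in\gS$.
\item\label{itmLower} If $\rA\in\gS$ and $(e_n)$, $(u_n)$ are orthonormal families indexed by a subset of $\Z$, then the sequence $\spr{\rA e_n}{u_n}$, extended by zero, lies in $\gs$.
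For $\gS=\gS_p$, its norm is at most $\|\rA\|_p$.
\item\label{itmUpper} If $1\leq r\leq2$ and $(e_k)$ is an orthonormal basis, then $\|\rA\|_r^r\leq\sum_k\|\rA e_k\|^r$.
\item\label{itmTrace} If $\rA\in\gS_1$ acts in one space and orthogonal projections $\rP_b$ tend strongly to the identity, then $\tr(\rP_b\rA\rP_b)$ tends to $\tr\rA$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\ref{itmDom}, the operator $\rA$ is the product of a contraction and $\rB$.
Item~\ref{itmLower} is clear for bounded $\rA$, and for compact $\rA$ it holds since $\|\rA e_n\|\to0$.
For $\rA\in\gS_p$, take a singular value decomposition $\rA=\sum_jt_j\spr{\,\cdot\,}{\phi_j}\psi_j$.
By the inequalities of Cauchy--Schwarz and Bessel, the matrix $m_{nj}=|\spr{e_n}{\phi_j}\spr{\psi_j}{u_n}|$ has row and column sums at most one.
Jensen's inequality then gives $|\spr{\rA e_n}{u_n}|^p\leq\sum_jm_{nj}t_j^p$, and we sum over $n$.
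For~\ref{itmUpper}, sum the bounds $\spr{|\rA|^re_k}{e_k}\leq\spr{|\rA|^2e_k}{e_k}^{r/2}$, which follow from Jensen's inequality and the spectral theorem.
Finally, \ref{itmTrace} is dominated convergence in $\tr(\rP_b\rA\rP_b)=\sum_jt_j\spr{\rP_b\psi_j}{\phi_j}$.
\end{proof}

\end{document}
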